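# A sharp delay selection for the reconstruction of a least distorted Phase Space from prescribed signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-delays for phase space reconstruction are usually chosen by a statistic such as mutual information (MI) or cross auto-correlation (CAC), with no guarantee on the result. In this paper an analytic system and its recorded signals are kept fixed, and only the delays are varied. If the attractor has box-counting dimension $d$ and each signal distinguishes its states, we prove that almost every choice of $m>2d$ delays gives a one-to-one reconstruction. The best earlier conditions known to us are $m\ge 16d+1$ and $m\ge 2n+1$, where $n$ is the number of state variables. The new condition is sharp, and it fails for one delay repeated. At the same threshold the reconstruction determines the signal in a Hölder continuous way. We also give a selection rule, based on linear programming, whose distortion approaches the least value attainable by any delays in the window, exponentially fast in the number of coordinates. The results are applied to a Neuro-dynamical model and to the Lorenz model.

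## 1. Introduction

The reconstruction of an attractor from delayed copies of a time series rests on the theorem of Takens [2] and its extension to fractal sets [3]. Neither tells the user which delays to take. This is commonly decided by MI [4], and more recently by continuity statistics [5, 6] or persistent homology [7]. Palit, Mukherjee and Bhattacharya [1] introduced CAC for the purpose. On three models they found that CAC with different delays and several components gave the least distorted phase space among the methods compared, and they expected it to work for every dynamical system. None of these criteria comes with a proof that the selected reconstruction is one-to-one, or that no other delays give a smaller distortion.

Most embedding theorems cannot fill this gap, because they change the measurement function. The condition $m>2d$ of [3] holds for almost every perturbation of that function, and so says nothing about, for instance, the first variable of the Lorenz model. The almost sure theory [8, 9] and the distortion bounds of [10] also use random measurement functions. In [11] the measurement is fixed but the system is perturbed, and the stability results of [12] for unequal delays concern linear systems.

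When the system and the measurement are both fixed, two bounds are available. Sontag's theorem [13] shows that $2n+1$ generic sampling times suffice for an analytic system with $n$ state variables. It extends to countable unions of subanalytic sets [14], but it does not use the fractal dimension. Friz and Robinson [15] and Kukavica and Robinson [16] do use the fractal dimension, and need $m\ge16d+1$ sampling points or times. These results concern injectivity. Hölder stability for analytic problems was obtained in [17], with no bound on the number of measurements.

Here we lower $16d+1$ to the sharp value $\lfloor 2d\rfloor+1$ (Theorem 1), and prove Hölder stability with the same number of delays (Theorem 2). We then replace the empirical comparison of [1] by a selection rule that is provably near-optimal among all choices of delays (Theorem 3).

## 2. Difference Signals and Chord Signals

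### 2.1. Difference signals

Let $v$ be a real-analytic vector field on an open set $U\subset\mathbb R^n$, with flow $\phi_t$. Let $A\subset U$ be a compact set with at least two points and $\phi_t(A)=A$ for all real $t$. We write $d$ for its upper box-counting dimension and $\dim_H$ for Hausdorff dimension.

A **channel** is a real-analytic function $h:U\to\mathbb R$. Channels $h_1,\dots,h_m$, equal or not, and delays $\tau\in\mathbb R^m$ define the reconstruction

$$F_\tau(x)=\big(h_1(\phi_{\tau_1}x),\dots,h_m(\phi_{\tau_m}x)\big).$$

This covers both the single and the multiple time series of [1]. We fix a window $[0,T]$, write $\|f\|$ for the supremum norm on it, and put $\|f\|_k=\max_{0\le i\le k}\|f^{(i)}\|$. Unless stated otherwise, constants $C,c>0$ depend only on the system, the channels and $T$.

The **difference signal** of $x,y\in A$ is

$$g_{x,y}(t)=h(\phi_tx)-h(\phi_ty).$$

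It is analytic on $\mathbb R$. The channel is **separating** if $g_{x,y}\not\equiv0$ whenever $x\ne y$. Otherwise no reconstruction from this channel alone is one-to-one.

### 2.2. Chord signals and distortion

As in [10], we judge a reconstruction $F$ by its effect on distances. Its **distortion** is

$$D(F)=\sup_{x\ne y}\frac{|F(x)-F(y)|}{|x-y|}\Big/\inf_{x\ne y}\frac{|F(x)-F(y)|}{|x-y|},$$

with $D=\infty$ when the infimum is zero. Thus $D=1$ means that $F(A)$ is an exact scaled copy of $A$.

Let $\Sigma$ be the closure of the set of chords $(x,y,(x-y)/|x-y|)$ with $x\neq y$ in $A$. It is compact. The **chord signal** of $s=(x,y,u)\in\Sigma$ is $q_s=g_{x,y}/|x-y|$ if $x\ne y$. If $x=y$, then $q_s(t)$ is the derivative of $h\circ\phi_t$ at $x$ in the direction $u$. The channel is **regular** if $q_s\not\equiv0$ for all $s\in\Sigma$. Otherwise every reconstruction from this channel alone has $D=\infty$.

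We note two facts.

(i) For every $k$ and every bounded time interval, the maps $(x,y)\mapsto g_{x,y}$ and $s\mapsto q_s$ are Lipschitz into $C^k$. Indeed, multiplying $h(\phi_tx)$ by a cut-off in $x$ equal to one near $A$ gives a function $f(x,t)$ that is smooth for all $x\in\mathbb R^n$, and $q_s(t)=\int_0^1\nabla_xf(y+\lambda(x-y),t)\cdot u\,d\lambda$.

(ii) The upper box-counting dimension $d_\Sigma$ of $\Sigma$ is at most $d+n$, since every element has the form $(x,x-ru,u)$ with $x\in A$, $|u|=1$ and $r$ bounded. If $A$ is a smooth compact submanifold, then $d_\Sigma\le2d$. This is clear away from $x=y$. Near $x=y$, in a chart $\psi$, the chord from $\psi(a)$ to $\psi(a+re)$ with $|e|=1$ has the direction of $\int_0^1\psi'(a+\lambda re)e\,d\lambda$. This is a smooth non-vanishing function of the $2d$ variables $(a,r,e)$.

### 2.3. Order of vanishing

Call $f$ **$(k,B)$-controlled** if

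$$\|f\|_{k+1}\le B\quad\text{and}\quad\max_{0\le i\le k}|f^{(i)}(t)|\ge 1/B\ \text{ for all }t\in[0,T].$$

The next lemma uses the classical Noetherian argument for analytic families; compare [18].

**Lemma 1.** *For finitely many channels there are $k,B\ge1$ such that $g_{x,y}/\|g_{x,y}\|$ is $(k,B)$-controlled whenever $g_{x,y}\not\equiv0$. For regular channels the same holds for all $q_s$.*

*Proof.* Let $W(x,y)=(v(x),v(y))$, $H_0=h(x)-h(y)$ and $H_{i+1}=W\cdot\nabla H_i$. Then $g_{x,y}^{(i)}(t)=H_i(\phi_tx,\phi_ty)$.

The ring of analytic germs at $z\in A\times A$ is Noetherian. So for some $k_z$ we have $H_{k_z+1}=\sum_{i\le k_z}a_iH_i$ near $z$, with analytic $a_i$. Differentiating along $W$ shows that every later $H_j$ has such a representation on the same neighbourhood. By compactness, for each sufficiently large $k$ there is $C$ with $|H_{k+1}|\le C\max_{i\le k}|H_i|$ on $A\times A$. One $k$ therefore serves all the channels.

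Since $A$ is invariant, each $g=g_{x,y}$ satisfies

$$|g^{(k+1)}(t)|\le C\max_{i\le k}|g^{(i)}(t)|.\tag{1}$$

Gronwall's inequality for $(g,g',\dots,g^{(k)})$ gives $\|g\|\le C\max_{i\le k}|g^{(i)}(t)|$ at every $t\in[0,T]$. Also, (1) gives $\|g\|_{k+1}\le C\|g\|_k$. The interpolation inequality $\|g\|_k\le\epsilon\|g\|_{k+1}+C_\epsilon\|g\|$, with $\epsilon$ small, then yields $\|g\|_{k+1}\le C\|g\|$.

For a regular channel the open sets $\{(s,t):q_s^{(i)}(t)\ne0\}$, $i\ge0$, cover the compact set $\Sigma\times[0,T]$. The second assertion follows. ∎

## 3. Zeros and Small Values of a Family of Signals

### 3.1. Zeros

A zero of finite order is a simple zero of some derivative. This observation is also the starting point of [15, 16], where the family is first given a Hölder parametrisation by a Euclidean space. We use the family itself as the parameter space, and then no dimension is lost. Time-delays correspond to $\ell=1$ below.

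**Lemma 2.** *Let $Z$ be a metric space, let $\Omega\subset\mathbb R^\ell$ be open, and let $g_{j,z}$ ($1\le j\le m$, $z\in Z$) be smooth scalar or vector functions on $\Omega$ with no zero of infinite order. Suppose that $z\mapsto\partial^\alpha g_{j,z}\in C(Q)$ is $\beta$-Hölder for every multi-index $\alpha$, closed cube $Q\subset\Omega$ and $0<\beta<1$. Then*

$$E=\{\tau\in\Omega^m:\ \text{for some }z,\ g_{j,z}(\tau_j)=0\text{ for all }j\}$$

*satisfies $\dim_HE\le\dim_HZ+m(\ell-1)$.*

*Proof.* Let $g_{j,z}(\tau_j)=0$ for all $j$. For each $j$ there are a component $f_{j,z}$ of some $\partial^{\alpha_j}g_{j,z}$ and a coordinate direction $e_j$ with

$$f_{j,z}(\tau_j)=0,\qquad\partial_{e_j}f_{j,z}(\tau_j)\ne0.$$

Choose closed cubes $Q_j\subset\Omega$ with rational vertices and $\tau_j\in Q_j$, and an integer $N$, so that $|\partial_{e_j}f_{j,z}|\ge1/N$ and $|\nabla f_{j,z}|\le N$ on $Q_j$. Label the pair $(z,\tau)$ by all these choices. There are countably many labels.

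Let $(z,\tau)$ and $(z',\tau')$ have the same label. Write $\tau_j=(t_j,u_j)$, where $t_j$ is the coordinate along $e_j$ and $u_j\in\mathbb R^{\ell-1}$. By the mean value theorem,

$$\begin{aligned}|t_j-t_j'|/N&\le|f_{j,z}(t_j',u_j)|=|f_{j,z}(t_j',u_j)-f_{j,z'}(t_j',u_j')|\\&\le N|u_j-u_j'|+C\operatorname{dist}(z,z')^\beta,\end{aligned}$$

where $C$ depends on the label and on $\beta$.

So, for each label, $\tau$ is a $\beta$-Hölder function of $(z,u_1,\dots,u_m)$, defined on a subset of $Z\times\mathbb R^{m(\ell-1)}$. Its image has dimension at most $(\dim_HZ+m(\ell-1))/\beta$. Take the union over the labels and let $\beta\to1$. ∎

### 3.2. Small values

A zero of order $k$ keeps a signal below $\varepsilon$ on an interval of length about $\varepsilon^{1/k}$. For a family of dimension $\delta$, a covering at the single scale $\varepsilon$ would therefore require $m>k\delta$. We remove the factor $k$ by choosing a scale at which every derivative is either very small or comparatively large.

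**Lemma 3.** *Let $0\le\delta<m$ and $M\ge1$. Let $G$ be a set of $m$-tuples $f=(f_1,\dots,f_m)$ of $(k,B)$-controlled functions. Suppose that for each $r\in(0,1]$ it is a union of at most $Mr^{-\delta}$ sets of diameter at most $r$ in the norm $\max_j\|f_j\|_k$. Then for all $\varepsilon>0$ the set*

$$E_\varepsilon=\{\tau\in[0,T]^m:\ \max_j|f_j(\tau_j)|\le\varepsilon\text{ for some }f\in G\}$$

*has outer measure at most $CM\varepsilon^\gamma$. Here $C$ depends only on $k,B,m,\delta,T$, and*

$$\kappa=\frac{m-\delta}{4m},\qquad\gamma=\frac{m-\delta}{2}\,\kappa^{mk}.$$

*Proof.* Put $r_\nu=\varepsilon^{\kappa^\nu}$. We may assume $\varepsilon$ so small that $r_{mk}<1/B$ and $r_{mk}^{1-\kappa}\le1/2$, since larger $\varepsilon$ are covered by increasing $C$. For each $\nu\le mk$, fix a representative in every set of the covering at scale $r_\nu$.

Let $\tau\in E_\varepsilon$, with corresponding $f\in G$. There are $mk$ numbers $|f_j^{(i)}(\tau_j)|$ with $1\le i\le k$. Hence one of the $mk+1$ disjoint intervals $(r_\nu,r_{\nu+1}]$, $0\le\nu\le mk$, contains none of them. Write this interval as $(r,r^\kappa]$.

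For each $j$ we have $|f_j(\tau_j)|\le r$, while some derivative of order at most $k$ exceeds $r$ in modulus. So there is $i<k$ with $|f_j^{(i)}(\tau_j)|\le r$ and $|f_j^{(i+1)}(\tau_j)|>r^\kappa$. Let $\tilde f$ be the representative of $f$ at scale $r$, and put $\psi=\tilde f_j^{(i)}$. Then $\tau_j$ belongs to

$$J=\{t\in[0,T]:|\psi(t)|\le2r,\ |\psi'(t)|\ge r^\kappa/2\}.$$

Divide $[0,T]$ into at most $Cr^{-\kappa}$ intervals of length at most $r^\kappa/(4B)$. Since $|\psi''|\le B$, we have $|\psi'|\ge r^\kappa/4$ on each interval that meets $J$. The part of $J$ in such an interval has length at most $16r^{1-\kappa}$. Thus $J$ has measure at most $Cr^{1-2\kappa}$.

Summing over the scale, the representative and the $k^m$ choices of orders bounds the measure of $E_\varepsilon$ by

$$CM\sum_{\nu=0}^{mk}r_\nu^{\,m(1-2\kappa)-\delta}=CM\sum_{\nu=0}^{mk}r_\nu^{(m-\delta)/2}\le C'M\varepsilon^\gamma.\qquad∎$$

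## 4. Determination of admissible time-delays

### 4.1. With one time-delay repeated

The need for different delays was observed numerically in [1]. It can be proved in a strong form.

**Proposition 1.** *For every $M$ there are an analytic flow on a two dimensional torus and a regular channel such that, for every real $\tau$, the delays $0,\tau,\dots,(M-1)\tau$ give a reconstruction that is not one-to-one.*

*Proof.* We may take $M$ odd. On the standard torus in $\mathbb R^4$ with angles $(a,\theta)$, let $\dot a=0$, $\dot\theta=1$ and

$$h=\cos a+\cos2\theta+\sin a\cos4\theta+\prod_{j=0}^{M-1}\sin(\theta-ja).$$

The product contains only odd frequencies in $\theta$. The difference signal of $(a,0)$ and $(a,\pi)$ is $2\prod_j\sin(t-ja)$. For $a=\tau$ it vanishes at all $M$ delays.

Up to constant factors, the signal $h(a,\theta+t)$ has the Fourier coefficients $\cos a$, $e^{2i\theta}$ and $e^{4i\theta}\sin a$ at frequencies $0,2,4$. These determine $a$, and $\theta$ modulo $\pi$. The product, which is never identically zero, distinguishes $\theta$ from $\theta+\pi$. If the three coefficients have zero derivative along a tangent vector, the second forces its $\theta$-component to vanish, and the other two then force its $a$-component to vanish. So $h$ is regular. ∎

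By Theorem 2(b) below, almost every choice of five different delays reconstructs this torus with finite distortion, however large $M$ is.

### 4.2. With different time-delays

**Theorem 1.** *Let $h_1,\dots,h_m$ be separating channels.*

*(a) The set of $\tau\in\mathbb R^m$ for which $F_\tau$ is not one-to-one on $A$ has Hausdorff dimension at most $\dim_H(A\times A)\le2d$. Hence, if $m>2d$, then $F_\tau$ is a homeomorphism of $A$ onto its image for almost every $\tau$.*

*(b) Let $\mu$ be a Borel probability measure on a $\sigma$-compact set $Y\subset A$ with $\dim_HY<m$. For almost every $\tau$, $\mu$-almost every $x$ shares its image under $F_\tau$ with no other point of $Y$.*

*Proof.* (a) Apply Lemma 2 with $\Omega=\mathbb R$ and $Z=\{(x,y)\in A\times A:x\ne y\}$ to the difference signals of the $m$ channels. They are analytic and not identically zero, so their zeros have finite order. Fact (i) gives the Hölder condition.

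(b) For fixed $x$, Lemma 2 with $Z=Y\setminus\{x\}$ shows that the bad $\tau$ form a null set. The set of bad pairs $(x,\tau)$ is $\sigma$-compact, so Fubini's theorem applies. ∎

Adding $c$ to all delays replaces $F_\tau$ by $F_\tau\circ\phi_c$. So the almost-everywhere statements also hold with $\tau_1=0$, as in [1]; in (b) we take $Y=A$ and $\mu$ invariant for this.

The next theorem makes the conclusion quantitative. Let $\rho(x,y)$ be the least of the norms $\|g_{x,y}\|$ over the $m$ channels. For a single time series, this is the uniform distance between the two records over the whole window.

**Theorem 2.** *Let $\tau$ be uniformly distributed in $[0,T]^m$.*

*(a) Let $m>2d$, with arbitrary channels. There are $L\ge1$ and $\gamma>0$ such that, for every $\lambda>0$, with probability at least $1-C\lambda^\gamma$,*

$$|F_\tau(x)-F_\tau(y)|\ge\lambda\,\rho(x,y)^L\quad\text{for all }x,y\in A.\tag{2}$$

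*(b) Let the channels be regular and $m>d_\Sigma$. There is $\gamma>0$ such that $D(F_\tau)>K$ with probability at most $CK^{-\gamma}$. If $\tau$ is instead uniform on the sampling grid $\{0,\Delta,\dots,T-\Delta\}^m$, the probability is at most $C(K^{-1}+\Delta)^\gamma$.*

*Proof.* (a) Fix $\delta\in(2d,m)$ and put $R_\nu=2^{-\nu}\max(1,\sup\rho)$. Let $G_\nu$ consist of the tuples of normalised difference signals of the pairs with $R_{\nu+1}<\rho\le R_\nu$. They are controlled by Lemma 1. For two such signals $g,\tilde g$ of one channel,

$$\left\|\frac g{\|g\|}-\frac{\tilde g}{\|\tilde g\|}\right\|_k\le\frac{(1+B)\|g-\tilde g\|_k}{R_{\nu+1}}.$$

By fact (i), $G_\nu$ is the image of a subset of $A\times A$ under a $C2^\nu$-Lipschitz map. So Lemma 3 applies with $M=C2^{\nu\delta}$.

Take $\varepsilon_\nu=\lambda R_\nu^{a}$ with $a=(\delta+1)/\gamma$. The exceptional set for $G_\nu$ has measure at most $C\lambda^\gamma2^{-\nu}$, and these bounds sum to $2C\lambda^\gamma$. Outside all the exceptional sets, a pair in the $\nu$-th class satisfies

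$$|F_\tau(x)-F_\tau(y)|>\varepsilon_\nu\,\rho(x,y)\ge\lambda\rho(x,y)^{1+a}.$$

This is (2) with $L=1+a$.

(b) Apply Lemma 3 to the tuples of chord signals, with $\delta\in(d_\Sigma,m)$. The numerator of $D(F_\tau)$ is at most $B\sqrt m$. So $D(F_\tau)>K$ implies $\tau\in E_\varepsilon$ with $\varepsilon=B\sqrt m/K$. If $\tau\in E_\varepsilon$ is a grid point, the cube $\tau+[0,\Delta)^m$ lies in $E_{\varepsilon+B\Delta}$. These cubes are disjoint, which gives the last bound. ∎

### 4.3. Sharpness, and sampling in space

Sontag [13] showed that his bound is sharp for families parametrised by a manifold. The following example shows that the threshold of Theorem 1(a) cannot be lowered by any selection rule.

**Proposition 2.** *For every integer $d\ge1$ there are a polynomial system, a compact invariant set $A$ of dimension $d$ and a linear separating channel for which no reconstruction with $m\le2d$ coordinates is one-to-one.*

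*Proof.* For $1\le j\le2d+3$, let $\dot x_j=x_j(j-h(x))$, where $h(x)=\sum_jjx_j$. On the probability simplex the solution is $x_j(t)=x_je^{jt}/P(t)$, with $P(t)=\sum_jx_je^{jt}$. The signal is $P'/P$ and $P(0)=1$, so the signal determines $x$.

The union $A$ of the $d$ dimensional faces is invariant. By the van Kampen–Flores theorem [19], the $d$-skeleton of the $(2d+2)$-simplex has no continuous injection into $\mathbb R^{2d}$. ∎

Lemma 2 also improves the theorem of [16] in its own infinite dimensional setting, where the condition was $m\ge16d+1$.

**Corollary 1.** *Let $\Omega\subset\mathbb R^\ell$ be open, and let $X\subset L^2(\Omega)$ be a compact set of scalar or vector functions with upper box-counting dimension $d$. Suppose that $X$ is bounded in $C^r$ on compact subsets of $\Omega$ for every $r$, and that differences of distinct elements have no zero of infinite order. If $m>2d$, then the values at almost every $m$ points of $\Omega$ distinguish the elements of $X$.*

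*Proof.* Give $Z=(X-X)\setminus\{0\}$ the $L^2$ metric, so that $\dim_HZ\le2d$. Let $w\in Z-Z$, let $\chi$ be a cut-off equal to one near a cube $Q$, and let $r>s>k+\ell/2$. Sobolev embedding and interpolation give

$$\|w\|_{C^k(Q)}\le C\|\chi w\|_{H^s}\le C\|\chi w\|_{L^2}^{1-s/r}\|\chi w\|_{H^r}^{s/r}\le C_r\|w\|_{L^2}^{1-s/r}.$$

Since $r$ is arbitrary, Lemma 2 applies. The bad set has dimension at most $2d+m(\ell-1)<m\ell$. ∎

## 5. The Neuro-dynamical model and the Lorenz model

The Neuro-dynamical model studied in [1] is

$$\dot x_1=S_1(x_2-6.2x_3)-0.62x_1,\quad\dot x_2=S_2(x_1)-0.42x_2,\quad\dot x_3=S_3(x_1)-0.1x_3,\tag{3}$$

where the $S_i$ are logistic functions with $S_i'>0$. The Lorenz model is

$$\dot x_1=10(x_2-x_1),\quad\dot x_2=28x_1-x_2-x_1x_3,\quad\dot x_3=x_1x_2-\tfrac83x_3.\tag{4}$$

**Corollary 2.** *Let $A$ be a compact invariant set of (3) or (4), with an invariant probability measure $\mu$. Take as channels any of $x_1,x_2,x_3$ for (3), and any of $x_1,x_2$ for (4), repetitions allowed. For almost every choice of delays:*

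*(a) in both models, three coordinates identify $\mu$-almost every state among all states of $A$;*

*(b) in (3), six coordinates give finite distortion;*

*(c) in (4), five coordinates give a one-to-one reconstruction of all of $A$, which satisfies (2) for some $\lambda>0$.*

*Proof.* For (3), let $\xi_i$ be the chord signal of $s=(x,y,u)$ in the channel $x_i$. Then $\xi(0)=u\ne0$, and by the mean value theorem

$$\dot\xi_1=b_1(\xi_2-6.2\xi_3)-0.62\xi_1,\quad\dot\xi_2=b_2\xi_1-0.42\xi_2,\quad\dot\xi_3=b_3\xi_1-0.1\xi_3,$$

with $b_i(t)>0$. If $\xi_2\equiv0$ or $\xi_3\equiv0$, then $\xi_1\equiv0$. If $\xi_1\equiv0$, then $u_2e^{-0.42t}\equiv6.2u_3e^{-0.1t}$, which forces $u=0$. So all three channels are regular.

Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of the derivative of $\phi_1$. By [20], if $\sup_A\sigma_1\sigma_2\sigma_3^{\,a}<1$ for some $a\in(0,1)$, then $d\le2+a$. The divergence of (3) is $-1.14$, so $\sigma_1\sigma_2\sigma_3=e^{-1.14}$. As $\sigma_3$ is bounded away from zero on $A$, the condition holds for $a$ close to one. Hence $d<3$ and $d_\Sigma<6$.

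For (4), consider two solutions in $A$. If their $x_1$ signals agree, the first equation shows that their $x_2$ signals agree. If their $x_2$ signals agree, the difference in $x_1$ is a multiple of $e^{-10t}$, and it vanishes because it is bounded on $\mathbb R$. In either case the difference in $x_3$ is a multiple of $e^{-8t/3}$ and vanishes for the same reason. So $x_1$ and $x_2$ are separating.

The global attractor of (4) contains $A$ and has Lyapunov dimension $3-(82/3)/(11+\sqrt{1201})<2.402$ [21]. This bounds $d$ [20], so $2d<5$. Theorems 1 and 2 now give all three statements. ∎

## 6. Delay selection for the least distorted phase space

### 6.1. The selection rules

Suppose that $p$ channels are recorded, none of them constant on $A$. A **design** is a finite list of channels $i_j$, delays $\tau_j\in[0,T]$ and weights $w_j>0$. Its coordinates are $\sqrt{w_j}\,h_{i_j}(\phi_{\tau_j}x)$. Writing $q_{i,s}$ for the chord signal in channel $i$, we have

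$$D^2=\frac{\max_\Sigma V}{\min_\Sigma V},\qquad V(s)=\sum_jw_j\,q_{i_j,s}(\tau_j)^2.$$

Let $D_m$ be the infimum of $D$ over designs with at most $m$ coordinates, and let $D_*=\inf_mD_m$. If one channel is regular, Theorem 2(b) gives $D_m<\infty$ for all $m>d_\Sigma$.

As in the comparison made in [1], we assume that a sample of the original attractor is available. Let its chords form a finite set $\Sigma_0$ that is $\eta$-dense in $\Sigma$. We have $\eta\to0$ as the sample becomes dense in $A$. With $t$ ranging over the sampling grid of step $\Delta$, consider the linear programme

$$\text{minimise }K\quad\text{subject to}\quad w_{i,t}\ge0,\qquad1\le\sum_{i,t}w_{i,t}\,q_{i,s}(t)^2\le K\quad(s\in\Sigma_0).\tag{5}$$

**Rule A (prescribed dimension $m$).** Solve (5) for each set of $m$ pairs $(i,t)$, and keep the design with the least $K$.

**Rule B (one linear programme).** Solve (5) with all pairs $(i,t)$. For each channel, replace the measure $\sum_tw_{i,t}\delta_t$ by its $N$-point Gauss rule, leaving it unchanged if it has at most $N$ atoms. Round the nodes to the grid.

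The Gauss rule of a positive measure on $[0,T]$ has nodes in $[0,T]$ and positive weights, and is exact for polynomials of degree less than $2N$. Convex optimisation over chords was used for linear projections in [22], and the reduction of a design by matching moments goes back to [23].

### 6.2. Optimality of the rules

**Theorem 3.** *(a) If $D_m<\infty$ and $\eta+\Delta$ is small enough, Rule A gives*

$$D\le D_m+C_m(\eta+\Delta).$$

*(b) If $D_*<\infty$, $\eta+\Delta$ is small enough and $N$ is large enough, Rule B gives at most $pN$ coordinates and*

$$D\le D_*+C\big(\eta+\Delta+e^{-cN}\big).$$

*Proof.* Scale every design to total weight one, which does not change $D$. Let $\pi$ be a probability measure with support $\Sigma$. The integral $\int q_{i,s}(t)^2d\pi(s)$ is continuous in $t$. It is positive because $h_i\circ\phi_t$ is not constant on $A$. So there is $c_0>0$ with $\max_\Sigma V\ge c_0$ for every design.

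We bound the effect of three operations on the maximum and the minimum of $V$, uniformly over designs.

1. Rounding the delays to the grid changes them by at most $C\Delta$.
2. Passing between $\Sigma$ and $\Sigma_0$ changes them by at most $C\eta$, by fact (i).
3. Passing to the Gauss rules changes them by at most $Ce^{-cN}$.

To prove the third bound, extend $h_i(\phi_tx)$ to a bounded holomorphic function on the complex set $\operatorname{dist}(x,A)<2b$, $\operatorname{dist}(t,[0,T])<b$, for some $b>0$. Then $q_{i,s}(t)$ is holomorphic for these $t$ and bounded uniformly in $s$. This follows from Cauchy's estimate when $|x-y|<b$, and is immediate otherwise. By Bernstein's approximation theorem, $q_{i,s}^2$ lies within $Ce^{-cN}$ of a polynomial of degree less than $2N$ on $[0,T]$, uniformly in $s$. The measure and its Gauss rule agree on that polynomial, and both are positive with mass at most one. The bound follows.

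Next, suppose that $a_1\ge c_0/2$ and $1\le a_1/a_2\le K_0$. If $a_1$ and $a_2$ each change by at most $\epsilon\le c_0/(4K_0)$, their ratio increases by at most

$$\frac{\epsilon(a_1+a_2)}{a_2(a_2-\epsilon)}\le\frac{4K_0(K_0+1)}{c_0}\,\epsilon.\tag{6}$$

For (a), take $K_0=D_m^2+2$ and a design with at most $m$ coordinates whose distortion is arbitrarily close to $D_m$. Round it to the grid and restrict it to $\Sigma_0$. By (6), the value found by Rule A satisfies $K\le D_m^2+C_m(\eta+\Delta)$. For the selected design, $\max_{\Sigma_0}V\ge c_0-C\eta\ge c_0/2$. Returning to $\Sigma$ and using (6) again gives $D^2\le K+C_m\eta$.

For (b), argue in the same way with $D_*$ in place of $D_m$, and then apply operations 3 and 1, using (6) each time. Taking square roots completes both parts. ∎

## 7. Results and Discussions

Table 1 compares the guarantees that hold for almost every choice of delays when the system and the signal are both fixed. The Lorenz entries use the bound $d<2.402$.

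| Result | Coordinates required | Lorenz model, signal $x_1$ | Conclusion |
|---|---|---|---|
| Kukavica and Robinson [16] | $m\ge16d+1$ | 40 | one-to-one |
| Sontag [13] | $m\ge2n+1$ | 7 | one-to-one |
| Theorems 1(a) and 2(a) | $m>2d$ (sharp) | 5 | one-to-one and Hölder stable |
| Theorem 1(b) | $m>\dim_HA$ | 3 | almost every state identified |

Table 1. Number of delay coordinates sufficient for a prescribed signal.

The following points concern the findings of [1].

(i) Corollary 2(a) justifies three dimensional reconstruction of the Neuro-dynamical model with almost any two delays, for every combination of components, up to a set of states of measure zero.

(ii) Any criterion that picks $m$ delays in the window, including MI, CAC and those of [5–7], produces a distortion of at least $D_m$. So none can improve on Rule A by more than the sampling error in Theorem 3. None can improve on Rule B by more than its stated error, however many coordinates it uses.

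(iii) CAC itself can be uninformative. In three dimensions it correlates the coordinate $u_3$ with its least squares fit by $a_1u_1^2+a_2u_2^2+a_3$. Take an invariant measure of (4) that is symmetric under $(x_1,x_2,x_3)\mapsto(-x_1,-x_2,x_3)$, and let $u_3$ be a delayed $x_1$ or $x_2$. Then $u_3$ is odd, while $1,u_1^2,u_2^2$ are even. The fit with respect to this measure is therefore zero for all delays.

The results have some limits. They concern the distortion $D$, and we make no claim about the numerical values of the shape distortion parameter in [1]. The constants depend on the system, and the exponents in Theorem 2 are not optimised. The rules of Section 6 need sample states with known mutual distances, whereas the random choice in Theorems 1 and 2 needs only a bound on the dimension. No numerical experiments are reported.

## 8. Conclusion

For an analytic system, the measurement function need not be generic: it is enough to vary the delays. If a recorded signal distinguishes the states at all, then almost any $\lfloor2d\rfloor+1$ of its delayed values do so, and they determine the signal in a Hölder continuous way. In general this number cannot be reduced, and the delays cannot be taken equally spaced. When a sample of the attractor is available, the least possible distortion is approached by one linear programme, with an excess that falls exponentially in the number of coordinates down to the sampling error.
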